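\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hilb}{\mathbf{Hilb}^{p}_{\PP^n}}
\newcommand{\HilbReg}{\mathbf{Hilb}^{p,[r']}_{\PP^n}}
\newcommand{\Gr}[2]{\mathbf{Gr}_{#1}^{#2}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uv}{\underline{v}}
\newcommand{\br}[2]{[\,#1\mid #2\,]}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Cramer's rule and the equations of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evain and Roggero proved that, in every degree larger than the Gotzmann
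number, the Hilbert scheme of a projective space is cut out schematically by
explicit linear and quadratic equations in the Pl\"ucker coordinates. We give
a short proof, for any field and any Hilbert polynomial. It consists in one
application of Cramer's rule over a polynomial ring: the linear equations kill
one group of terms, and the quadratic equations make the others divisible by
the determinant. The only result on Hilbert schemes that we assume is
Gotzmann's classical description by pairs of subspaces. We also recover the
presentation of the Hilbert scheme by quiver representations.
\end{abstract}

\maketitle

\section{Introduction}

The Pl\"ucker relations, which define the Grassmannian \cite{KL}, are a form
of Cramer's rule. Evain and Roggero \cite{ER} found equations of a similar
shape for the Hilbert scheme. Our aim is to show that Cramer's rule accounts
for their equations too, and that this leads to a short proof of their theorem,
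non-reduced structure included.

Let $k$ be a field and $S=k[x_0,\dots,x_n]$. Let $p$ be the Hilbert polynomial
of a subscheme of $\PP^n$ and $r$ its Gotzmann number. For a positive integer
$R$ we put
\[
a=p(R),\qquad c=p(R+1),\qquad \G=\Gr{S_{R+1}}{c},
\]
the Grassmannian of subspaces of codimension $c$ in $S_{R+1}$. When $R\geq r$,
taking the forms of degree $R+1$ that vanish on a subscheme gives the standard
embedding $j_{R+1}\colon\Hilb\hookrightarrow\G$.

Equations for the standard embeddings have a long history. Gotzmann \cite{Go}
realised the Hilbert scheme in a product of two Grassmannians. In a single
Grassmannian, determinantal equations are due to Iarrobino and Kleiman
\cite{IK}. Equations of degree $n+1$ were conjectured by Bayer \cite{Ba} and
established by Haiman and Sturmfels \cite{HS}, and Brachat, Lella, Mourrain and
Roggero \cite{BLMR} obtained degree $\deg p+2$ in characteristic zero. For
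constant $p$, quadratic equations were given by Alonso, Brachat and Mourrain
\cite{ABM}. Degree two for every $p$ was reached in \cite{ER}, and we know of
no proof of that result other than the one given by its authors.

Their starting point is a scheme of quiver representations. Write $\mu_i$ for
multiplication by $x_i$, and consider linear maps
\[
S_{R-1}\xrightarrow{\ \mu_0,\dots,\mu_n\ }S_R\xrightarrow{\ \rho\ }k^a
\xrightarrow{\ M_0,\dots,M_n\ }k^c .
\]
In the affine space of all $(\rho,M_0,\dots,M_n)$, let $C^p$ be the locally
closed subscheme on which $\rho$ is surjective, the images of the $M_i$
together span $k^c$, and $M_i\rho\mu_j=M_j\rho\mu_i$ for all $i,j$. The group
$GL_a\times GL_c$ acts by $(g,h)\cdot(\rho,M_i)=(g\rho,hM_ig^{-1})$.

\begin{theoremA}[Evain--Roggero]
For $R\geq r$, the scheme $C^p$ is a principal $GL_a\times GL_c$-bundle with
base $\Hilb$.
\end{theoremA}

To write the equations, let $P(v_1,\dots,v_c)$ be the Pl\"ucker coordinate of
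$\G$ attached to monomials $v_i\in S_{R+1}$, and extend $P$ to an alternating
multilinear function. Let $L=y_0x_0+\dots+y_nx_n$, where the $y_i$ are
indeterminates. For tuples of monomials $\uz=(z_1,\dots,z_b)$ of degree $R$ and
$\uv=(v_{b+1},\dots,v_c)$ of degree $R+1$, the expression
\begin{equation}\label{eq:P}
P(Lz_1,\dots,Lz_b,v_{b+1},\dots,v_c)
\end{equation}
is a form of degree $b$ in the $y_i$, whose coefficients are linear in the
Pl\"ucker coordinates. For $\ux=(x_{i_1},\dots,x_{i_b})$, the coefficient of
$y_{i_1}\cdots y_{i_b}$ is called $F(\ux,\uz,\uv)$ if $b=a$, and
$E(\ux,\uz,\uv)$ if $b=a+1$. When $a=c$ there are no forms $E$. Reordering a
tuple changes at most a sign, so we do not require tuples to be ordered.

\begin{theoremB}[Evain--Roggero]
Let $k$ be any field and $R\geq r$. In the Pl\"ucker space of $\G$, the image
of $j_{R+1}$ is the closed subscheme defined by
\begin{enumerate}[1)]
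\item the Pl\"ucker relations;
\item the linear equations $E(\ux,\uz,\uv)=0$;
\item the quadratic equations
\[
F(\ux,\uz,\uv)\,F(\ux',\uz',\uv')=F(\ux,\uz',\uv)\,F(\ux',\uz,\uv').
\]
\end{enumerate}
\end{theoremB}

Theorem A is proved in \S\ref{sec:quiver}. Theorem B, our main concern, is
proved in \S\ref{sec:plucker} and \S\ref{sec:proof}, independently of
Theorem A. In \S\ref{sec:ext} we apply the same argument to the loci of bounded
regularity when $R<r$.

\subsection*{Overview of the proof of Theorem B}

By Gotzmann's description, a point $W$ of $\G$ over a local ring $A$ lies on
the Hilbert scheme exactly when $W\supset S_1V$ for some direct summand $V$ of
corank $a$ in degree $R$. If $V$ exists, multiplication by $L$ factors through
a module of rank $a$, and the equations follow at once.

Conversely, Green's bound provides vectors
$Lz_1,\dots,Lz_a,v_{a+1},\dots,v_c$ whose determinant $\delta$ modulo $W$ is a
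non-zerodivisor of $A[y_0,\dots,y_n]$. For any monomial $z$ of degree $R$,
Cramer's rule writes $\delta\,Lz$ as a combination of these vectors. By 2), the
coefficients of the $v_j$ vanish. By 3), the coefficient of $Lz_i$ is
$\rho_i\delta$ with $\rho_i\in A$. Cancelling $\delta$, we find that
$L\,(z-\sum\rho_iz_i)$ vanishes modulo $W$. The forms $z-\sum\rho_iz_i$ span
the required $V$.

Several ideas here come from \cite{ER}: going down from degree $R+1$ to degree
$R$, the factorisation through rank $a$, the use of Green's bound, and the
reading of 3) as a proportionality of coefficients. The last is explained
heuristically in \cite[Remark 6.6]{ER}, which also reports that an earlier
version of that paper computed the colon $(W:L)$ at a generic point, at the
price of more technical details. The proof in \cite[\S\S5--7]{ER} studies the
colon modules $(W:\ell)$ for general linear forms $\ell$ over an algebraically
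closed field. It has to control their behaviour under base change, prove that
their quotients are free, compare them as $\ell$ varies, use a primary
decomposition, and finally descend to $k$. Applying Cramer's rule over
$A[y_0,\dots,y_n]$ removes all these steps. We also include a short proof of
Green's bound, which \cite{ER} quotes.

\section{Generalities and the standard embedding}\label{sec:gen}

For a $k$-algebra $A$ we write $S_{A,d}=S_d\otimes_kA$ and
$A[y]=A[y_0,\dots,y_n]$. An $A$-point of $\Gr{S_d}{m}$ is a submodule of
$S_{A,d}$ whose quotient is locally free of rank $m$.

The polynomial $p$ has a unique expansion
\[
p(t)=\sum_{i=0}^{r-1}\binom{t-i+\lambda_i-1}{\lambda_i-1},
\qquad \lambda_0\geq\dots\geq\lambda_{r-1}\geq1,
\]
and the number $r$ of its terms is the Gotzmann number \cite{Go}; the indexing
by a partition follows \cite{SS}. Apart from the trivial case of $\PP^n$
itself, where $r=1$, this number is also the sharp bound for the regularity of
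the subschemes with Hilbert polynomial $p$ \cite[Proposition C.24]{IK}.

For any partition $\lambda=(\lambda_0\geq\dots\geq\lambda_{s-1}\geq1)$, possibly
empty, define $f_\lambda$ by $f_\lambda(-1)=0$ and
\[
\sum_{t\geq0}f_\lambda(t)\,T^t=\sum_{i=0}^{s-1}\frac{T^i}{(1-T)^{\lambda_i}} .
\]
This function is non-decreasing. For the partition attached to $p$ we have
\begin{equation}\label{eq:pf}
p(t)=f_\lambda(t)\qquad\text{for all }t\geq r .
\end{equation}
In particular $a\leq c$ when $R\geq r$.

We use the classical construction of the Hilbert scheme in the following form;
see \cite[Bemerkung 3.2]{Go}, \cite[Proposition C.28, Theorem C.29]{IK} and
\cite[\S4]{HS}.

\begin{theorem}[Gotzmann]\label{th:gotzmann}
Let $R\geq r$. The map
$Z\mapsto\bigl(H^0\mathcal I_Z(R),H^0\mathcal I_Z(R+1)\bigr)$ identifies $\Hilb$
with the closed subscheme of $\Gr{S_R}{a}\times\G$ whose $A$-points are the
pairs $(V,W)$ with $S_1V\subset W$. The second projection is the closed
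embedding $j_{R+1}$.
\end{theorem}

We need two more known facts, which we prove. The first is a special case of
McCoy's theorem on zerodivisors in polynomial rings.

\begin{lemma}\label{lem:mccoy}
Let $(A,\mathfrak m,K)$ be a local ring. If some coefficient of
$\delta\in A[y]$ is a unit, then $\delta$ is a non-zerodivisor.
\end{lemma}

\begin{proof}
Suppose $\delta g=0$, and let $\mathfrak a\subset A$ be the ideal generated by
the coefficients of $g$. The module $(\mathfrak a/\mathfrak m\mathfrak a)[y]$ is
free over the domain $K[y]$, and $\delta$ is non-zero in $K[y]$. So the class
of $g$ in this module is zero. Hence $\mathfrak a=\mathfrak m\mathfrak a$, and
$\mathfrak a=0$ by Nakayama's lemma.
\end{proof}

The second is a form of Green's hyperplane restriction theorem \cite{Gr}. Call
a linear form \emph{generic over} a field $K$ if its coefficients, taken in
some extension of $K$, are algebraically independent over $K$. We extend
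scalars without mention. For a space $W$ of forms of degree $d$, let $(W:\ell)$
be the space of forms $f$ of degree $d-1$ with $\ell f\in W$. Its codimension is
the rank of the multiplication $\ell\colon S_{d-1}\to S_d/W$. If $W$ is defined
over $K$, this rank is the same for all $\ell$ generic over $K$.

\begin{lemma}[Green]\label{lem:green}
Let $W$ be a space of forms of degree $d\geq1$ over a field $K$, and let $\ell$
be generic over $K$. For every partition $\lambda$,
\[
\codim W\geq f_\lambda(d)\quad\Longrightarrow\quad
\codim(W:\ell)\geq f_\lambda(d-1).
\]
\end{lemma}

The proof below uses Green's comparison of two generic hyperplanes (see also
\cite{Ca}), with a telescoping sum in place of the calculus of binomial
expansions.

\begin{proof}
We use induction on the number of variables, for all $K$, $d$ and $\lambda$ at
once. With no variables, $\codim W=0$, so the hypothesis forces $\lambda$ to be
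empty and $f_\lambda=0$.

Put $g(t)=f_\lambda(t)-f_\lambda(t-1)$. Suppose that $\lambda$ has $s$ parts, of
which $e$ are larger than $1$, and let
$\nu=(\lambda_0-1,\dots,\lambda_{e-1}-1,1)$. The generating series of $f_\nu-g$
is $T^e/(1-T)-\sum_{e\leq i<s}T^i=T^s/(1-T)$. Hence
\begin{equation}\label{eq:sandwich}
g\leq f_\nu\leq g+1 .
\end{equation}

Choose linear forms $\ell_1,\dots,\ell_d$ so that all the coefficients of
$\ell,\ell_1,\dots,\ell_d$ are algebraically independent over $K$. Put
\[
W_d=W,\quad W_{t-1}=(W_t:\ell_t),\quad u(t)=\codim W_t,\quad u(-1)=0 .
\]
A bar will denote the image in $S/(\ell)$, a polynomial ring in one variable
fewer. Put $h(t)=\codim\overline{W_t}$.

The space $W_t$ is defined over the field $K_t$ obtained by adjoining to $K$ the
coefficients of $\ell_{t+1},\dots,\ell_d$. For $t\geq1$, both $\ell$ and $\ell_t$
are generic over $K_t$, so $\ell\colon S_{t-1}\to S_t/W_t$ has rank $u(t-1)$.
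Its cokernel has dimension $h(t)$. Since also $h(0)=u(0)$, we get
\begin{equation}\label{eq:diff}
h(t)=u(t)-u(t-1)\qquad(0\leq t\leq d).
\end{equation}
Next, $\overline{W_t}$ is defined over the field generated by $K_t$ and the
coefficients of $\ell$, and $\overline{\ell_t}$ is generic over that field. As
$\overline{W_{t-1}}\subset(\overline{W_t}:\overline{\ell_t})$, the induction
hypothesis gives
\begin{equation}\label{eq:down}
h(t)\geq f_\nu(t)\ \Longrightarrow\ h(t-1)\geq f_\nu(t-1)
\qquad(1\leq t\leq d).
\end{equation}

Suppose that $u(d)\geq f_\lambda(d)$ but $u(d-1)<f_\lambda(d-1)$. Then
$h(d)\geq g(d)+1\geq f_\nu(d)$. By \eqref{eq:down} and \eqref{eq:sandwich},
$h(t)\geq g(t)$ for $0\leq t\leq d$. Summing over $t\leq d-1$ and using
\eqref{eq:diff}, we obtain $u(d-1)\geq f_\lambda(d-1)$, a contradiction.
\end{proof}

\section{The description by quiver representations}\label{sec:quiver}

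\begin{proof}[Proof of Theorem A]
Let $(\rho,M_0,\dots,M_n)$ be an $A$-point of $C^p$. Define
$\beta\colon S_{A,R+1}\to A^c$ on monomials by $\beta(x_iz)=M_i\rho(z)$. This is
unambiguous: if $x_iz=x_jz'$ with $i\neq j$, then $z=x_jw$ and $z'=x_iw$ for a
monomial $w$, and $M_i\rho(x_jw)=M_j\rho(x_iw)$. The identities
$\beta\mu_i=M_i\rho$ show that $\beta$ is surjective and that
$S_1\ker\rho\subset\ker\beta$.

Conversely, let $\rho\colon S_{A,R}\to A^a$ and $\beta\colon S_{A,R+1}\to A^c$ be
surjections with $S_1\ker\rho\subset\ker\beta$. Each $\beta\mu_i$ factors
uniquely as $M_i\rho$. The images of the $M_i$ span $A^c$, and
$M_i\rho\mu_j=\beta\mu_i\mu_j$ is symmetric in $i$ and $j$.

Thus $C^p$ represents the functor of such pairs $(\rho,\beta)$, on which $(g,h)$
acts by $(g\rho,h\beta)$. By Theorem \ref{th:gotzmann}, such a pair is a point
$(V,W)$ of $\Hilb$ together with bases of $S_{A,R}/V$ and $S_{A,R+1}/W$. So
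$C^p$ is the product, over $\Hilb$, of the frame bundles of the two universal
quotient bundles.
\end{proof}

\section{Pl\"ucker coordinates and Cramer's rule}\label{sec:plucker}

This section is linear algebra, and only requires $0\leq a\leq c$. Let $A$ be a
local $k$-algebra and $W$ an $A$-point of $\G$. Choose a surjection
$\beta\colon S_{A,R+1}\to A^c$ with kernel $W$. The Pl\"ucker coordinates of $W$
are the determinants $\det(\beta v_1,\dots,\beta v_c)$, and we now write $E$ and
$F$ for the values of these forms at $W$. Multiplication by $L$ modulo $W$ is
the $A$-linear map
\[
\Phi\colon S_{A,R}\longrightarrow A[y]^c,\qquad
\Phi(f)=\sum_{i=0}^n y_i\,\beta(x_if).
\]
A submodule $V\subset S_{A,R}$ satisfies $S_1V\subset W$ if and only if
$\Phi(V)=0$. The value of \eqref{eq:P} at $W$ is the polynomial
\[
\br{\uz}{\uv}=\det(\Phi z_1,\dots,\Phi z_b,\beta v_{b+1},\dots,\beta v_c)
\in A[y].
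\]
Its coefficients are the $F(\ux,\uz,\uv)$ if $b=a$, and the $E(\ux,\uz,\uv)$ if
$b=a+1$.

\begin{proposition}\label{prop:necessary}
Suppose that $S_1V\subset W$, where $S_{A,R}/V$ is free of rank $a$. Then $W$
satisfies the equations 2) and 3).
\end{proposition}

\begin{proof}
Let $\rho=(\rho_1,\dots,\rho_a)\colon S_{A,R}\to A^a$ be a surjection with kernel
$V$. Since $\Phi(V)=0$, there are $m_1,\dots,m_a\in A[y]^c$ such that
$\Phi(f)=\sum_i\rho_i(f)\,m_i$ for all $f$. A determinant with $a+1$ columns in
the span of $a$ vectors is zero, which gives 2). For $b=a$ we have
\[
\br{\uz}{\uv}=\det(\rho z_1,\dots,\rho z_a)\cdot
\det(m_1,\dots,m_a,\beta v_{a+1},\dots,\beta v_c),
\]
and the first factor lies in $A$. So $F(\ux,\uz,\uv)$ is a function of $\uz$
times a function of $(\ux,\uv)$, which gives 3).
\end{proof}

\begin{proposition}\label{prop:sufficient}
Suppose that $W$ satisfies 2) and 3), and that some $F(\ux^0,\uz,\uv)$ is a
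unit. Then there is a submodule $V$ with $S_1V\subset W$ such that $S_{A,R}/V$
is free with basis $\uz=(z_1,\dots,z_a)$.
\end{proposition}

\begin{proof}
Put $\delta=\br{\uz}{\uv}$. Let $z$ be any monomial of degree $R$, and write
$\uz_{\,i\to z}$ for the tuple $\uz$ with $z_i$ replaced by $z$. Cramer's rule
\[
\det(w_1,\dots,w_c)\,w=\sum_{i=1}^c
\det(w_1,\dots,w_{i-1},w,w_{i+1},\dots,w_c)\,w_i
\]
holds over every commutative ring. Over $A[y]$ it gives
\begin{equation}\label{eq:cramer}
\delta\,\Phi(z)=\sum_{i=1}^a\br{\uz_{\,i\to z}}{\uv}\,\Phi(z_i)
+\sum_{j=a+1}^c\pm\br{\uz,z}{\uv\setminus v_j}\,\beta(v_j).
\end{equation}
The second sum is zero by 2). For the first, set
\[
\rho_i(z)=\frac{F(\ux^0,\uz_{\,i\to z},\uv)}{F(\ux^0,\uz,\uv)}\in A .
\]
By 3), $F(\ux,\uz_{\,i\to z},\uv)=\rho_i(z)\,F(\ux,\uz,\uv)$ for every $\ux$.
This says that $\br{\uz_{\,i\to z}}{\uv}=\rho_i(z)\,\delta$. By Lemma
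\ref{lem:mccoy} we may cancel $\delta$ in \eqref{eq:cramer}, and we get
\begin{equation}\label{eq:factor}
\Phi(z)=\sum_{i=1}^a\rho_i(z)\,\Phi(z_i).
\end{equation}
Extend $\rho=(\rho_1,\dots,\rho_a)$ linearly to a map $S_{A,R}\to A^a$, and let
$V$ be its kernel. Since $F$ is alternating in $\uz$, the map $\rho$ sends
$z_1,\dots,z_a$ to the standard basis of $A^a$. So $S_{A,R}/V$ is free with
basis $\uz$. Finally, $\Phi(V)=0$ by \eqref{eq:factor}.
\end{proof}

\section{The proof of Theorem B}\label{sec:proof}

\begin{proof}[Proof of Theorem B]
The equations 1) define $\G$. Let $Y\subset\G$ be the subscheme defined by 2)
and 3), and let $H\subset\G$ be the image of $j_{R+1}$. It suffices to show that
$Y$ and $H$ have the same points over every local $k$-algebra $A$: taking for
$A$ the local rings of $Y$ and of $H$ then gives both inclusions between their
ideal sheaves.

By Theorem \ref{th:gotzmann}, an $A$-point $W$ of $\G$ lies in $H$ if and only
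if $S_1V\subset W$ for some $V$ with $S_{A,R}/V$ free of rank $a$. So
$H(A)\subset Y(A)$ by Proposition \ref{prop:necessary}. The reverse inclusion
follows from Proposition \ref{prop:sufficient}, once we know that some $F$ is a
unit at $W$.

Let $K$ be the residue field of $A$. The reduction of $\beta$ is a surjection
$S_{K,R+1}\to K^c$, so its kernel has codimension $p(R+1)$. The form $L$ is
generic over $K$. By \eqref{eq:pf} and Lemma \ref{lem:green}, the reductions of
the vectors $\Phi(z)$, for $z$ a monomial, span a subspace of $K(y)^c$ of
dimension at least $p(R)=a$. Choose $a$ independent ones, and complete them to
a basis of $K(y)^c$ with reductions of vectors $\beta(v)$, for $v$ a monomial.
The resulting determinant $\br{\uz}{\uv}$ is non-zero in $K[y]$. Hence one of
its coefficients $F(\ux^0,\uz,\uv)$ is a unit of $A$.
\end{proof}

\section{Extensions of the theorem}\label{sec:ext}

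\begin{remark}
Proposition \ref{prop:sufficient} uses only the equations 3) in which
$\uv=\uv'$ and the tuples $\uz$, $\uz'$ differ in one entry. The others can
therefore be left out of Theorem B. Moreover, the ground field enters the proof
only through Theorem \ref{th:gotzmann}. That theorem holds over $\mathbb Z$
\cite{IK,HS}, and hence so does Theorem B.
\end{remark}

Evain and Roggero complete Theorem B with a statement for $R<r$
\cite[Theorem 8.3]{ER}, whose proof they outline for $k$-points. It concerns the
open subscheme $\HilbReg$ of subschemes of regularity at most $r'$, and it rests
on the work of Ballico, Bertone and Roggero \cite{BBR}. We deduce it for
families in the setting of \cite{BBR}, where $k$ has characteristic zero.

Let $1\leq r'\leq R<r$. Let $\mathcal B$ be the set of saturated strongly stable
ideals defining points of $\HilbReg$; we assume that it is not empty. For
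$J\in\mathcal B$, let $N_t(J)$ be the set of monomials of degree $t$ outside $J$.
Let $\Lambda$ be the linear space on which all the $GL_{n+1}(k)$-translates of
the coordinates $P(N_{R+1}(J))$, $J\in\mathcal B$, vanish. We quote two facts.
\begin{enumerate}[(i)]
\item The map $Z\mapsto H^0\mathcal I_Z(R+1)$ is a closed embedding of
$\HilbReg$ in $\G\setminus\Lambda$ \cite[Theorem 1.2]{BBR}.
\item Let $A$ be noetherian and $J\in\mathcal B$. Suppose that $N_R(J)$ is a
basis of $S_{A,R}/V$ and that $N_{R+1}(J)$ is linearly independent modulo $S_1V$.
Then $N_{R+1}(J)$ is a basis of $S_{A,R+1}/S_1V$, and the ideal $(V)$ defines an
$A$-point of $\HilbReg$ \cite[Lemma 4.2, Theorems 4.3 and 4.4]{BBR}.
\end{enumerate}

\begin{theorem}
In this setting, $\HilbReg$ is the subscheme of $\G\setminus\Lambda$ defined by
the equations 2) and 3).
\end{theorem}

\begin{proof}
We compare points over a noetherian local $k$-algebra $A$. A point $Z$ of
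$\HilbReg$ is $R$-regular, so Proposition \ref{prop:necessary} applies with
$V=H^0\mathcal I_Z(R)$ and gives the equations.

Conversely, let $W$ be a point of $\G\setminus\Lambda$ satisfying them. They say
that $\br{\uz}{\uv}=0$ for $b=a+1$, and that for $b=a$ the polynomial
$\br{\uz}{\uv}(y)\cdot\br{\uz'}{\uv'}(y')$ is symmetric in $\uz$ and $\uz'$. By
multilinearity, these conditions are invariant under $GL_{n+1}(k)$. So we may
assume that $N_{R+1}(J)$ is a basis modulo $W$ for some $J\in\mathcal B$.

The smallest variable, say $x_n$, is a non-zerodivisor modulo $J$. Hence
$N_{R+1}(J)=x_n\uz\sqcup\uv$ with $\uz=N_R(J)$, and
$F((x_n,\dots,x_n),\uz,\uv)=\pm P(N_{R+1}(J))$ is a unit. Proposition
\ref{prop:sufficient} yields a module $V$ satisfying the hypotheses of (ii), and
so a point $Z$ of $\HilbReg$. The module $S_1V$ is contained in both $W$ and
$H^0\mathcal I_Z(R+1)$. All three have free quotients of rank $c$, so they are
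equal.
\end{proof}

\end{document}
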